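\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pas}[1]{P_{#1,\,\cS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\co}{co}

\title{A short proof of the Stewart--O'Leary identity\\ in Hilbert space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cS$ be a closed subspace of a Hilbert space with a fixed orthonormal basis. Antezana, Corach, Ruiz and Stojanoff proved that the supremum of the norms of the diagonally weighted projections onto $\cS$ is determined by the Friedrichs angles between $\cS$ and the coordinate subspaces. We give a short, self-contained proof, in which the weights are changed one at a time. It requires no determinants, no finite dimensional version of the theorem and no approximation of $\cS$.
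\end{abstract}

\noindent{\bf Keywords:} weighted projection, compatibility, Friedrichs angle, rank one perturbation, Riesz frame.

\noindent{\bf AMS classification:} Primary 47A30, 47B15.

\section{Introduction}

If $A$ is a matrix of full column rank and $D$ is a positive definite diagonal matrix, the least squares problem with weight $D$ is solved by the oblique projection $A(A^*DA)^{-1}A^*D$. In interior point methods the weights degenerate, and one needs bounds which do not depend on $D$. Stewart \cite{St} showed that these projections are uniformly bounded, and his work together with that of O'Leary \cite{OL} gives the best bound. Ben-Tal and Teboulle \cite{BT} wrote each of them as a convex combination of finitely many fixed projections, with coefficients given by determinants. See \cite{FS} and \cite{VL} for the history of the subject, which goes back to Dikin.

Antezana, Corach, Ruiz and Stojanoff \cite{ACRS} extended the Stewart--O'Leary identity to a Hilbert space $\cH$ with an orthonormal basis $\cB=\{e_k\}_{k\in\N}$. To state their results, let $\cD^+$ be the set of positive invertible diagonal operators. For $J\subseteq\N$, let $P_J$ be the orthogonal projection onto $\cH_J=\overline{\rm span}\{e_k:k\in J\}$; the subscript $n$ stands for $J=\{1,\dots,n\}$. Write $\pas{D}$ for the projection onto $\cS$ with weight $D$, and $c[\,\cdot\,,\cdot\,]$ for the cosine of the Friedrichs angle (the definitions are recalled in section 2). The main theorem of \cite{ACRS} says that, for a closed subspace $\cS\ne\{0\}$, these four conditions are equivalent:
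\begin{enumerate}
\item[(a)] $\sup\{\|\pas{D}\|:D\in\cD^+\}<\infty$;
\item[(b)] $\sup\{c[\cS,\cH_J]:J\subseteq\N\}<1$;
\item[(c)] $\sup\{c[\cS,\cH_J]:J\subseteq\N\text{ finite}\}<1$;
\item[(d)] each pair $(P_J,\cS)$ is compatible, and $\sup_J\|\pas{P_J}\|<\infty$.
\end{enumerate}
When they hold,
\begin{equation}\label{main}
\sup_{D\in\cD^+}\|\pas{D}\|=\sup_{J\subseteq\N}\|\pas{P_J}\|
=\Big(1-\sup_{J\subseteq\N}c[\cS,\cH_J]^2\Big)^{-1/2}.
\end{equation}

The proof in \cite{ACRS}, which is the only one we know of, approximates the subspace. The Ben-Tal--Teboulle formula is applied to the sections $\cS\cap\cH_n$. Their union is shown to be dense in $\cS$ by means of the Kayalar--Weinert formula for alternating projections \cite{KW}. Their angles are then compared with those of $\cS$, and a limit is taken.

Here $\cS$ stays fixed and only the weight moves. The proof rests on two facts.
\begin{enumerate}
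\item The norm $\|\pas{D}\|$ is the supremum of $\|\pas{D+\eps I}\|$ over $\eps>0$.
\item On the weights $D\ge\eps I$, the projection $\pas{D}$ is strongly continuous in $D$, and it moves along a straight segment when a single diagonal entry of $D$ varies.
\end{enumerate}
By the second fact, a bound for $\|\pas{D+\eps I}\|$ at the vertices $D=P_J$ of the cube of diagonal operators $0\le D\le I$ holds on the whole cube. The first fact removes $\eps$. This gives (\ref{main}) and all the equivalences at once. The only tools are the spectral theorem and the weak operator compactness of the unit ball.

Both facts have antecedents. The perturbation $D+\eps I$ and a weak limit are used in \cite[Proposition 3.6, Lemma 4.5]{ACRS}, following Stewart, for the easier implication (a)$\Rightarrow$(d). The segment property is a case of the Sherman--Morrison formula (see \cite{Ha}), and the reduction to the vertices of a box under rank one dependence is familiar in interval analysis (see \cite[section 10]{Hl} and \cite{Po}). Our contribution is to observe that adding $\eps I$ never increases the norm, so that these devices also yield the harder implication, directly in infinite dimension.

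The two facts are proved in section 3, and the main theorem is Theorem \ref{teo}. The rest of section 4 and section 5 recover the other characterizations given in \cite{ACRS}; they are not needed for the main theorem.

\section{Preliminaries}

We write $L(\cH)^+$ for the bounded positive semidefinite operators on $\cH$, and $R(A)$, $N(A)$, $\sigma(A)$ for the range, nullspace and spectrum of $A$. The orthogonal projection onto a closed subspace $\cM$ is $P_\cM$, and $\co$ means convex hull. We agree that $1/0=\infty$. Throughout, $\cS$ is a nonzero closed subspace of $\cH$. (For the zero subspace, (a)--(d) hold trivially and all the projections vanish.)

\subsection{The Friedrichs angle}

\begin{fed}
For closed subspaces $\cM$ and $\cN$, put $\widetilde\cM=\cM\ominus(\cM\cap\cN)$ and $\widetilde\cN=\cN\ominus(\cM\cap\cN)$. The cosine and the sine of their \emph{Friedrichs angle} are
\begin{align*}
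c[\cM,\cN]&=\sup\{|\langle\xi,\eta\rangle|:\xi\in\widetilde\cM,\ \eta\in\widetilde\cN,\ \|\xi\|,\|\eta\|\le1\},\\
s[\cM,\cN]&=(1-c[\cM,\cN]^2)^{1/2}.
\end{align*}
\end{fed}

Both are symmetric in $\cM$ and $\cN$. Since $P_\cN$ maps $\widetilde\cM$ into $\widetilde\cN$, the cosine is the norm of $P_\cN|_{\widetilde\cM}$. Pythagoras' theorem then gives the usual description of the sine by distances (cf.\ \cite[section 2.1]{ACRS2}): $s[\cM,\cN]$ is the largest $s\in[0,1]$ such that
\begin{equation}\label{sine}
s\,\dist(\xi,\cM\cap\cN)\le\dist(\xi,\cN)\qquad\text{for all }\xi\in\cM .
\end{equation}

\subsection{Weighted projections and compatible pairs}

Let $D\in L(\cH)^+$. Following \cite{CMS}, the pair $(D,\cS)$ is \emph{compatible} if $DX$ is selfadjoint for some bounded idempotent $X$ with range $\cS$. Relative to $\cH=\cS\oplus\cS^\perp$ we have
\[
D=\begin{pmatrix}a&b\\b^*&c\end{pmatrix},\qquad
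X=\begin{pmatrix}1&x\\0&0\end{pmatrix},\qquad
DX=\begin{pmatrix}a&ax\\b^*&b^*x\end{pmatrix}.
\]
So compatibility means that $ax=b$ has a bounded solution $x$; the corner $b^*x=x^*ax$ is then selfadjoint. In that case $d=P_{\cS\ominus N(a)}\,x$ is the only solution with range in $\cS\ominus N(a)$, and one defines
\begin{equation}\label{def}
\pas{D}=\begin{pmatrix}1&d\\0&0\end{pmatrix},\qquad\text{so that}\qquad
\|\pas{D}\|^2=\|1+dd^*\|=1+\|d\|^2 .
\end{equation}
The equation $ad=b$ can be written as
\begin{equation}\label{normal}
P_\cS\, D\,(I-\pas{D})=0 .
\end{equation}
Clearly $\pas{tD}=\pas{D}$ for $t>0$. If $D$ is invertible, then so is $a$; the pair is compatible, $d=a^{-1}b$, and $\pas{D}$ is the orthogonal projection onto $\cS$ for the inner product $\langle D\,\cdot\,,\cdot\,\rangle$.

\emph{We put $\|\pas{D}\|=\infty$ when $(D,\cS)$ is not compatible.}

\section{Scaled projections under changes of the weight}

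We first add a multiple of the identity to the weight. The formula $\|\pas{Q}\|=s[\cS,N(Q)]^{-1}$ below is known (see \cite[Remark 2.9]{ACRS}); we include a proof to keep the argument self-contained.

\begin{lem}\label{shift}
For every $D\in L(\cH)^+$,
\[
\|\pas{D}\|=\sup_{\eps>0}\|\pas{D+\eps I}\| .
\]
If $D=Q$ is an orthogonal projection, this number equals $s[\cS,N(Q)]^{-1}$.
\end{lem}

\begin{proof}
The upper right corner of $\pas{D+\eps I}$ is $d_\eps=(a+\eps)^{-1}b$. Let $m=\sup_{\eps>0}\|d_\eps\|$. If $(D,\cS)$ is compatible, then $d_\eps=(a+\eps)^{-1}a\,d$, and hence $m\le\|d\|$. Conversely, if $m<\infty$, let $x$ be a weak operator cluster point of $d_\eps$ as $\eps\to0$. From $ad_\eps=b-\eps d_\eps$ we get $ax=b$, so the pair is compatible and $\|d\|\le\|x\|\le m$. By (\ref{def}), this proves the first assertion.

If $D=Q$ is an orthogonal projection, then $bb^*=a-a^2$, and so $d_\eps d_\eps^*=(a-a^2)(a+\eps)^{-2}$. Therefore
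\[
\|\pas{Q}\|^2=1+\sup_{\lambda\in\sigma(a)}\ \sup_{\eps>0}\frac{\lambda(1-\lambda)}{(\lambda+\eps)^2}=\frac1\mu ,
\]
where $\mu=\inf(\sigma(a)\setminus\{0\})$, or $\mu=1$ if $a=0$. By the spectral theorem, $\mu$ is the largest number in $[0,1]$ such that $\mu\dist(\xi,N(a))^2\le\langle a\xi,\xi\rangle$ for all $\xi\in\cS$. Since $\langle a\xi,\xi\rangle=\dist(\xi,N(Q))^2$ and $N(a)=\cS\cap N(Q)$, (\ref{sine}) gives $\mu=s[\cS,N(Q)]^2$.
\end{proof}

Next we compare two invertible weights.

\begin{lem}\label{segment}
Let $C,D\in L(\cH)^+$ satisfy $C,D\ge\eps I$, where $\eps>0$.
\begin{enumerate}
\item For every $\xi\in\cH$, \ $\|(\pas{C}-\pas{D})\xi\|\le\eps^{-1}\|(C-D)(I-\pas{D})\xi\|$.
\item If $E$ is an orthogonal projection of rank one and $0\le t\le1$, then $\pas{D+tE}\in\co\{\pas{D},\ \pas{D+E}\}$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $a_C$ and $a_D$ be the compressions of $C$ and $D$ to $\cS$. Using (\ref{normal}) for $C$ and then for $D$, we get
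\begin{equation}\label{key}
a_C\,(\pas{C}-\pas{D})=P_\cS\,C\,(I-\pas{D})=P_\cS\,(C-D)(I-\pas{D}).
\end{equation}
Item 1 follows, because $a_C\ge\eps$.

For item 2, write $E=\langle\,\cdot\,,e\rangle e$ and take $C=D+tE$. Put $v=P_\cS e$, $w=a_D^{-1}v$ and $\alpha=\langle w,v\rangle\ge0$. Then $a_Cw=(1+t\alpha)v$, and (\ref{key}) becomes
\[
(\pas{D+tE}-\pas{D})\,\xi=\frac{t}{1+t\alpha}\,\big\langle(I-\pas{D})\xi,\,e\big\rangle\,w,\qquad\xi\in\cH .
\]
On the right only the factor $t/(1+t\alpha)$ depends on $t$, and it lies between its values at $t=0$ and $t=1$.
\end{proof}

\section{Subspaces compatible with an orthonormal basis}

\subsection*{The main theorem}

Let $\cD$ be the algebra of bounded operators which are diagonal in $\cB$. Besides $\cD^+$, we consider the following sets of weights:
\begin{align*}
\cD^+_0&=\cD\cap L(\cH)^+, & \cP_0(\cD)&=\{P_J:J\text{ finite}\},\\
\cP(\cD)&=\{P_J:J\subseteq\N\}, & \cP_1(\cD)&=\{I-P_J:J\text{ finite}\}.
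\end{align*}
For any such set $\Gamma$, put $M(\Gamma)=\sup_{D\in\Gamma}\|\pas{D}\|$. By our convention, $M(\Gamma)<\infty$ includes the assertion that $(D,\cS)$ is compatible for every $D\in\Gamma$.

\begin{fed}[\cite{ACRS}]
Let $K[\cS,\cD]=\sup_{J\subseteq\N}s[\cS,\cH_J]^{-1}$. The subspace $\cS$ is \emph{$\cB$-compatible} if $K[\cS,\cD]<\infty$, that is, if (b) holds.
\end{fed}

\begin{teo}\label{teo}
If $\Gamma$ is any of the sets $\cD^+$, $\cD_0^+$, $\cP(\cD)$, $\cP_0(\cD)$, $\cP_1(\cD)$, then
\[
\sup_{D\in\Gamma}\|\pas{D}\|=K[\cS,\cD]=\sup_{J\ \mathrm{finite}}s[\cS,\cH_J]^{-1},
\]
the value $\infty$ being allowed. In particular, conditions {\rm(a)--(d)} are equivalent and {\rm(\ref{main})} holds.
\end{teo}

\begin{proof}
Fix $i\in\{0,1\}$, $\eps>0$ and a diagonal operator $D$ with $0\le D\le I$. Let
\[
D_n=DP_n+i\,(I-P_n).
\]
Apply item 2 of Lemma \ref{segment} with $E=P_{\{1\}},\dots,P_{\{n\}}$ in turn. The $k$th step replaces the $k$th diagonal entry of $D_n$ by $0$ or by $1$, and all the weights involved remain $\ge\eps I$ once $\eps I$ is added. After $n$ steps we have
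\[
\pas{D_n+\eps I}\in\co\big\{\pas{Q+\eps I}:\ Q=P_J+i\,(I-P_n),\ J\subseteq\{1,\dots,n\}\big\}.
\]
Each such $Q$ belongs to $\cP_i(\cD)$, and $\|\pas{Q+\eps I}\|\le\|\pas{Q}\|$ by Lemma \ref{shift}. Hence $\|\pas{D_n+\eps I}\|\le M(\cP_i(\cD))$. As $D_n\to D$ strongly, item 1 of Lemma \ref{segment} shows that $\pas{D_n+\eps I}\to\pas{D+\eps I}$ strongly, so the limit obeys the same bound. Taking the supremum over $\eps$, Lemma \ref{shift} gives
\[
\|\pas{D}\|\le M(\cP_i(\cD)).
\]
By scaling, this holds for all $D\in\cD_0^+$. Since $\cP_i(\cD)\subseteq\cP(\cD)\subseteq\cD_0^+$, we conclude that
\[
M(\cP_0(\cD))=M(\cP_1(\cD))=M(\cP(\cD))=M(\cD_0^+).
\]
The first part of Lemma \ref{shift} gives $M(\cD_0^+)=M(\cD^+)$. Its second part gives $\|\pas{I-P_J}\|=s[\cS,\cH_J]^{-1}$, so that $M(\cP(\cD))=K[\cS,\cD]$ and $M(\cP_1(\cD))=\sup_{J\text{ finite}}s[\cS,\cH_J]^{-1}$.
\end{proof}

\subsection*{Other characterizations}

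We now obtain the two remaining main results of \cite{ACRS}, which concern the sections $\cS_n=\cS\cap\cH_n$. By (\ref{sine}), $\cS$ is $\cB$-compatible exactly when there is a finite $K\ge1$ such that
\begin{equation}\label{dist}
\dist(\xi,\cS\cap\cH_J)\le K\dist(\xi,\cH_J)\qquad\text{for all }\xi\in\cS,\ J\subseteq\N,
\end{equation}
and $K[\cS,\cD]$ is the least such $K$. Note also that $K[\cS_n,\cD]=\sup_J\|P_{P_J,\,\cS_n}\|$ if $\cS_n\ne\{0\}$, by Theorem \ref{teo}, while $K[\{0\},\cD]=1$.

\begin{pro}\label{sections}
$\cS$ is $\cB$-compatible if and only if $\bigcup_n\cS_n$ is dense in $\cS$ and $\sup_nK[\cS_n,\cD]<\infty$. This supremum then equals $K[\cS,\cD]$.
\end{pro}

\begin{proof}
Suppose that $K=K[\cS,\cD]<\infty$. For $\xi\in\cS$ we have $\dist(\xi,\cS_n)\le K\dist(\xi,\cH_n)\to0$, which proves the density. If $\xi\in\cS_n$, $J\subseteq\N$ and $L=J\cap\{1,\dots,n\}$, then
\[
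\dist(\xi,\cS_n\cap\cH_J)=\dist(\xi,\cS\cap\cH_L)\le K\dist(\xi,\cH_L)=K\dist(\xi,\cH_J).
\]
Thus $K[\cS_n,\cD]\le K$.

Conversely, let $K=\sup_nK[\cS_n,\cD]<\infty$. Since $\cS_n\cap\cH_J\subseteq\cS\cap\cH_J$, inequality (\ref{dist}) holds for all $\xi\in\bigcup_n\cS_n$. If this set is dense in $\cS$, it holds for all $\xi\in\cS$.
\end{proof}

\begin{cor}\label{finite}
A finite dimensional subspace $\cS$ is $\cB$-compatible if and only if it is contained in some $\cH_n$.
\end{cor}

\begin{proof}
If $\cS$ is $\cB$-compatible, the increasing subspaces $\cS_n$ have dense union in $\cS$, so one of them equals $\cS$. Conversely, if $\cS\subseteq\cH_n$, then by (\ref{sine}) the number $s[\cS,\cH_J]$ depends only on $J\cap\{1,\dots,n\}$. Each of these finitely many numbers is positive, because the unit sphere of $\cS\ominus(\cS\cap\cH_J)$ is compact and does not meet $\cH_J$.
\end{proof}

The sets $J$ in (c) can be restricted further. We select them as in \cite[Proposition 4.15]{ACRS}.

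\begin{pro}\label{indep}
$K[\cS,\cD]=\sup\{s[\cS,\cH_L]^{-1}: L\text{ finite},\ \cS\cap\cH_L=\{0\}\}$.
\end{pro}

\begin{proof}
Given a finite set $J$, choose $L\subseteq J$ such that the classes of $e_k$, $k\in L$, form a basis of $\cH_J/(\cS\cap\cH_J)$. Then $\cS\cap\cH_L=\{0\}$, and each $\eta\in\cH_J$ is congruent modulo $\cS\cap\cH_J$ to some $\eta'\in\cH_L$. By (\ref{sine}),
\[
s[\cS,\cH_L]\,\dist(\eta,\cS\cap\cH_J)\le s[\cS,\cH_L]\,\|\eta'\|\le\dist(\eta',\cS)=\dist(\eta,\cS).
\]
Hence $s[\cS,\cH_L]\le s[\cS,\cH_J]$, and the result follows from Theorem \ref{teo}.
\end{proof}

\begin{rem}
The weights which correspond to the angles in Proposition \ref{indep} are the $I-P_L$. They cannot be replaced by the $P_L$, as a literal reading of the introduction of \cite{ACRS} might suggest. Indeed, let $\cS=\{v\}^\perp$, where $v$ is a unit vector whose coordinates $v_k$ are all nonzero. Then $\cS\cap\cH_L=\{0\}$ forces $|L|\le1$, and the norms $\|\pas{P_{\{k\}}}\|=(1-|v_k|^2)^{-1/2}$ are bounded. However, $s[\cS,\cH_{\{k\}}]=|v_k|\to0$.
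\end{rem}

\section{The application to Riesz frames}

Let $T$ be a bounded operator from $\cH$ onto $\cH$, so that $\{Te_k\}_{k\in\N}$ is a frame. It is a \emph{Riesz frame} \cite{Ch} if there is $A>0$ such that, for every $J\subseteq\N$,
\begin{equation}\label{riesz}
A\|\xi\|^2\le\sum_{k\in J}|\langle\xi,Te_k\rangle|^2\qquad\text{for all }\xi\in\overline{T(\cH_J)} .
\end{equation}
For completeness we include \cite[Theorem 5.1]{ACRS}. The argument is the one given there, expressed through (\ref{sine}).

\begin{teo}
The frame $\{Te_k\}_{k\in\N}$ is a Riesz frame if and only if $N(T)$ is $\cB$-compatible.
\end{teo}

\begin{proof}
Let $T_J=T|_{\cH_J}$. Condition (\ref{riesz}) says that $T_J^*$ is bounded below by $A^{1/2}$ on $N(T_J^*)^\perp$. By the polar decomposition, this is equivalent to the same statement for $T_J$, namely
\[
A^{1/2}\dist(\eta,N(T)\cap\cH_J)\le\|T\eta\|\qquad\text{for all }\eta\in\cH_J .
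\]
By the open mapping theorem, $\|T\eta\|$ lies between two fixed positive multiples of $\dist(\eta,N(T))$. So, by (\ref{sine}), a constant $A>0$ independent of $J$ exists if and only if $\inf_Js[\cH_J,N(T)]>0$.
\end{proof}

In particular, by Corollary \ref{finite}, when $N(T)$ is finite dimensional the frame is a Riesz frame exactly when $N(T)\subseteq\cH_n$ for some $n$.

\begin{thebibliography}{99}

\bibitem{ACRS} J. Antezana, G. Corach, M. Ruiz and D. Stojanoff, Weighted projections and Riesz frames, Linear Algebra Appl. 402 (2005), 367--389. Statement numbers refer to arXiv:math/0411326.

\bibitem{ACRS2} J. Antezana, G. Corach, M. Ruiz and D. Stojanoff, Nullspaces and frames, J. Math. Anal. Appl. 309 (2005), 709--723; arXiv:math/0411433.

\bibitem{BT} A. Ben-Tal and M. Teboulle, A geometric property of the least squares solution of linear equations, Linear Algebra Appl. 139 (1990), 165--170.

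\bibitem{Ch} O. Christensen, Frames containing a Riesz basis and approximation of the frame coefficients using finite-dimensional methods, J. Math. Anal. Appl. 199 (1996), 256--270.

\bibitem{CMS} G. Corach, A. Maestripieri and D. Stojanoff, Oblique projections and Schur complements, Acta Sci. Math. (Szeged) 67 (2001), 337--356; arXiv:math/0006120.

\bibitem{FS} A. Forsgren and G. Sporre, On weighted linear least-squares problems related to interior methods for convex quadratic programming, SIAM J. Matrix Anal. Appl. 23 (2001), 42--56.

\bibitem{Ha} W. W. Hager, Updating the inverse of a matrix, SIAM Rev. 31 (1989), 221--239.

\bibitem{Hl} M. Hlad\'{\i}k, An overview of polynomially computable characteristics of special interval matrices, arXiv:1711.08732.

\bibitem{KW} S. Kayalar and H. L. Weinert, Error bounds for the method of alternating projections, Math. Control Signals Systems 1 (1988), 43--59.

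\bibitem{OL} D. P. O'Leary, On bounds for scaled projections and pseudoinverses, Linear Algebra Appl. 132 (1990), 115--117.

\bibitem{Po} E. D. Popova, On a class of parameterized solutions to interval parametric linear systems, arXiv:1906.00613.

\bibitem{St} G. W. Stewart, On scaled projections and pseudoinverses, Linear Algebra Appl. 112 (1989), 189--193.

\bibitem{VL} R. J. Vanderbei and J. C. Lagarias, I. I. Dikin's convergence result for the affine-scaling algorithm, Contemp. Math. 114 (1990), 109--119.

\end{thebibliography}

\end{document}
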